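\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\K{{\mathbb K}}
\def\TD{{\mathfrak T}}
\def\NCQSym{{\bf NCQSym}}
\def\Inv{\operatorname{Inv}}
\def\id{\operatorname{id}}
\def\NC{\operatorname{NC}}
\def\RR{{\mathcal R}}

\title{Free products of Hopf algebras and quasi-symmetric coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We prove that, for a free product of Hopf algebras, the Hilbert series of the
invariants in tensor products of comodules of the factors are the mixed moments of
free random variables. No semisimplicity is assumed. This determines the colored
quasi-symmetric coinvariants in any number of commuting and anticommuting alphabets.
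It also produces a quotient of the superspace coinvariant ring with the graded
dimensions of the free dendriform trialgebra.

\medskip
\noindent{\bf R\'esum\'e.}
Nous montrons que, pour un produit libre d'alg\`ebres de Hopf, les s\'eries de Hilbert
des invariants des produits tensoriels de comodules des facteurs sont les moments
mixtes de variables libres, sans hypoth\`ese de semi-simplicit\'e. Nous en d\'eduisons
les coinvariants quasi-sym\'etriques color\'es, et un quotient des coinvariants du
superespace ayant les dimensions de la trig\`ebre dendriforme libre.

\section*{Version fran\c{c}aise abr\'eg\'ee}

Soit $U=U_1*\cdots*U_r$ un produit libre de superalg\`ebres de Hopf. \`A chaque produit
tensoriel de comodules des $U_c$, associons la s\'erie de Hilbert de ses invariants. Le
r\'esultat principal (Th\'eor\`eme~\ref{main}) affirme que les comodules de couleurs
diff\'erentes sont libres, au sens de Voiculescu, pour cette fonctionnelle. On le
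d\'eduit de la structure de l'alg\`ebre tensorielle comme module sur ses invariants
(Th\'eor\`eme~\ref{struct}). Le produit tensoriel correspond alors \`a la convolution
libre multiplicative (Corollaire~\ref{mult}), et le bouquet \`a la convolution libre
additive (Th\'eor\`eme~\ref{add}).

Par dualit\'e, on obtient la s\'erie de Hilbert et une base monomiale des coinvariants
quasi-sym\'etriques color\'es en $r$ alphabets commutatifs et $s$ alphabets
anticommutatifs (Th\'eor\`eme~\ref{super}). Pour $r=s=1$, c'est un quotient de l'anneau
des coinvariants du superespace, dont les dimensions comptent les faces de
l'associa\`edre (Th\'eor\`eme~\ref{schroder}).

\section{Introduction}

The same numbers occur in two parts of the theory of quasi-symmetric functions. In the
first, they are dimensions of free algebras. The free dendriform trialgebra on one
generator \cite{LR} has a basis indexed by plane trees, that is, by the faces of the
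associahedra. Novelli and Thibon \cite{NT} realized it as an algebra $\TD$ of
noncommutative polynomials. It lies inside $\NCQSym$, whose basis is indexed by the
faces of the permutohedra.

In the second, they are dimensions of coinvariant rings. The quasi-symmetric
coinvariants are counted by Catalan numbers \cite{ABB1}, and their colored versions by
Fuss--Catalan numbers \cite{Av,AB,NST}. The superspace coinvariant ring has the
dimensions of $\NCQSym$ \cite{RW}. The quasi-symmetric theory with several commuting
and anticommuting alphabets is proposed as a goal in \cite{BCSZ}, where one
anticommuting alphabet is treated. We know of no coinvariant ring attached to $\TD$ in
the literature.

We show in this Note that adding a color is an operation of free probability. This
comes from a theorem on the invariants of an arbitrary free product of Hopf algebras.
For compact quantum groups, it is a consequence of Wang's description of the irreducible
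representations of a free product \cite{Wang} (see also \cite{BJ}). That argument needs
complete reducibility, which combinatorial Hopf algebras lack entirely: their only
simple comodule is the trivial one. We use instead Cohn's weak algorithm \cite{Cohn},
in the way Kharchenko used it for invariants of free algebras \cite{Kh}. We have not
found the general statement elsewhere.

Two limits should be stated. The diagonal quasi-symmetric coinvariants of
\cite{ABB2,Li}, where the alphabets are not ordered by colors, do not come from a free
product, and we only determine a quotient of them. Also, the relation with $\TD$ is an
equality of graded dimensions: we do not construct tridendriform operations on the
coinvariants.

Throughout, $\K$ is a field, arbitrary in Section~\ref{sec2} and of characteristic zero
in Section~\ref{sec3}. Vector spaces are graded by ${\mathbb N}^m\times{\mathbb Z}/2$,
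structure maps are homogeneous, and the Koszul sign rule is in force. Trivial gradings
give ordinary Hopf algebras.

\section{The invariants of a free product}\label{sec2}

Let $U_1,\ldots,U_r$ be Hopf algebras, whose indices we call \emph{colors}, and let
$U=U_1*\cdots*U_r$ be their free product. A sequence of colors is \emph{alternating} if
consecutive terms are distinct. If $U_c^+$ denotes the augmentation ideal, then
\begin{equation}\label{red}
U=\bigoplus_{(c_1,\ldots,c_\ell)\ \text{alternating}}
U_{c_1}^+\otimes\cdots\otimes U_{c_\ell}^+ .
\end{equation}
For a right comodule $\rho:M\to M\otimes U$, put $\Inv M=\{m:\rho(m)=m\otimes1\}$.

Let $(M_i)_{i\in I}$ be a finite family of comodules with finite-dimensional
homogeneous components, $M_i$ being a comodule over $U_{c(i)}$. For a word
$w=i_1\cdots i_n$, set $M_w=M_{i_1}\otimes\cdots\otimes M_{i_n}$, and let
$\varphi(w)\in{\mathbb Z}[[q_1,\ldots,q_m]]$ be the Hilbert series of $\Inv M_w$. Write
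$\NC(w)$ for the set of noncrossing partitions of $\{1,\ldots,n\}$ with monochrome
blocks, and $w_B$ for the subword of $w$ at the positions of a block $B$. The
\emph{free cumulants} $\kappa(w)$ of monochrome words are defined recursively by
requiring
\begin{equation}\label{cum}
\varphi(w)=\sum_{\pi\in\NC(w)}\ \prod_{B\in\pi}\kappa(w_B)
\end{equation}
for all monochrome $w$. Each of them depends on a single factor $U_c$.

\begin{theorem}\label{main}
Equation \eqref{cum} holds for every word $w$. Moreover, $\Inv M_w$ is spanned by the
tensors obtained by choosing $\pi\in\NC(w)$ and placing an invariant of $M_{w_B}$ on
each block $B$ of $\pi$.
\end{theorem}

In the language of \cite{NS}, mixed cumulants vanish: letters of different colors are
\emph{free} with respect to $\varphi$.

We prepare the proof in a slightly wider setting. Let the $M_i$ be $U$-comodules, and
suppose that $M=\bigoplus_iM_i$ is a sum, not necessarily direct, of subcomodules
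$M^c=\bigoplus_i(M^c\cap M_i)$ with $\rho(M^c)\subset M^c\otimes U_c$. The tensor
algebra $T=\bigoplus_wM_w$ of $M$ is graded by words, and \emph{homogeneous} will now
include this grading. The coaction $\rho:T\to T\otimes U$ is a morphism of algebras.
Consider the subalgebras
\[
A=\Inv T,\qquad Q_c=\{t\in T:\rho(t)\in T\otimes U_c\},
\]
and let $A^+$ be the part of $A$ of positive length.

For any space $X$, the algebra $T$ acts on $T\otimes X$ by left multiplication. A family
in $T\otimes X$ is \emph{independent} if it is linearly independent over $T$. We need
two elementary remarks.

\smallskip
(a) \emph{If homogeneous elements $f_j$ are dependent, one of them is a left
$T$-combination of the others.} Take a homogeneous relation $\sum t_jf_j=0$ with all
$t_j\neq0$, and let $t_0\in M_v$ be a coefficient of minimal length. Then $v$ is a
prefix of the word of each $t_j$. Apply to the first $|v|$ tensor factors a linear form
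on $M_v$ taking the value $1$ on $t_0$. The same remark holds for right multiplication
in $T$.

\smallskip
(b) Define a product $(T\otimes X)\times(T\otimes X')\to T\otimes X\otimes X'$ by
\[
(t\otimes x)\cdot(t'\otimes x')=(-1)^{|x||t'|}\,tt'\otimes x\otimes x',
\]
where $|x|$ is the parity of $x$. \emph{If the $f_j\in T\otimes X'$ are independent and
$\sum\xi_j\cdot f_j=0$, then all $\xi_j$ vanish.} Indeed, write
$\xi_j=\sum_xt_{j,x}\otimes x$ on a homogeneous basis of $X$, and let $\nu$ be the parity
automorphism of $T$. Extracting the coefficient of $x$ and applying $\nu^{|x|}$ to the
factor $T$ gives $\sum_j\nu^{|x|}(t_{j,x})f_j=0$.

\smallskip
The next lemma expresses the injectivity of the canonical map of Hopf--Galois theory.

\begin{lemma}\label{galois}
Let $(y_j)$ be homogeneous elements of $T$, none of which is a left $A$-combination of
the others. Then the $\rho(y_j)$ are independent.
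\end{lemma}

To see this, suppose the contrary and take a minimal dependent subfamily. By (a), we can
number it so that
\begin{equation}\label{dep}
\rho(y_0)=\sum_{j=1}^kt_j\,\rho(y_j),\qquad t_j\in T,
\end{equation}
with $\rho(y_1),\ldots,\rho(y_k)$ independent. Put $\tau_j=\rho(t_j)-t_j\otimes1$. Apply
$\rho\otimes\id$ and $\id\otimes\Delta$ to \eqref{dep} and subtract. By coassociativity,
\[
0=\sum_j(\tau_j\otimes1)\,(\id\otimes\Delta)\rho(y_j)
 =(\id\otimes\beta)\Big(\sum_j\tau_j\cdot\rho(y_j)\Big),
\]
where $\beta(u\otimes v)=\sum uv_{(1)}\otimes v_{(2)}$. The map $\beta$ is invertible,
with inverse $u\otimes v\mapsto\sum uS(v_{(1)})\otimes v_{(2)}$. Hence $\tau_j=0$ by (b),
that is, $t_j\in A$. Applying the counit to \eqref{dep} gives $y_0=\sum t_jy_j$, a
contradiction.

\begin{theorem}\label{struct}
{\rm (i)} There are homogeneous sets $Y_c\subset Q_c$ such that $\{1\}\cup Y_c$ is a
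basis of the left $A$-module $Q_c$, and such that the products $y_1\cdots y_\ell$, with
$\ell\ge0$, $y_j\in Y_{c_j}$ and $(c_1,\ldots,c_\ell)$ alternating, form a basis of the
left $A$-module $T$.

{\rm (ii)} Complete a homogeneous basis of $M^c$, by a homogeneous set $G^c\subset A^+$,
into a minimal generating set of the right ideal $M^cT+A^+T$. Then $Q_c$ is the tensor
algebra of $M^c\oplus\K G^c$. Similarly, $A$ is freely generated by any homogeneous set
$G\subset A^+$ which minimally generates $A^+T$.
\end{theorem}

To prove (i), let $P_c\subset Q_c$ be the subalgebra generated by $A$ and $M^c$. Choose
a homogeneous set $Y_c$ such that $\{1\}\cup Y_c$ lifts a basis of $P_c/A^+P_c$. Then
$P_c=A+\sum_{y\in Y_c}Ay$, and Lemma~\ref{galois} applies to $\{1\}\cup Y_c$. It follows
that the elements
\[
\delta(y)=\rho(y)-y\otimes1\in T\otimes U_c^+\qquad(y\in Y_c)
\]
are independent. By (b) and induction on $\ell$, the products
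$\delta(y_1)\cdots\delta(y_\ell)$ with a given alternating sequence of colors are
independent in $T\otimes U_{c_1}^+\otimes\cdots\otimes U_{c_\ell}^+$.

We claim that any product $P_{c_1}\cdots P_{c_\ell}$ lies in the left $A$-span of the
alternating products $y_1\cdots y_j$ with $j\le\ell$. Write it as
\[
P_{c_1}\cdots P_{c_{\ell-1}}+P_{c_1}\cdots P_{c_{\ell-1}}Y_{c_\ell}
\]
and argue by induction on $\ell$. It remains to consider elements $a\,y_1\cdots y_j\,y$
with $a\in A$, $j<\ell$ and $y\in Y_{c_\ell}$. Either the colors still alternate, or
$y_j$ and $y$ have the same color and the element lies in a product of $j$ subalgebras
$P_c$. This proves the claim. Since the $P_c$ generate $T$, the alternating products span
$T$ over $A$.

Now let $t=\sum a_{y_1\ldots y_\ell}\,y_1\cdots y_\ell$ be a combination of alternating
products, with coefficients in $A$ that are not all zero. Choose a sequence
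$(c_1,\ldots,c_\ell)$ of maximal length carrying a nonzero coefficient. The component of
$\rho(t)$ on the corresponding summand of \eqref{red} is
\[
\sum_{y_j\in Y_{c_j}}a_{y_1\ldots y_\ell}\,\delta(y_1)\cdots\delta(y_\ell),
\]
which is nonzero. Hence $t\ne0$, and the alternating products form a basis. Furthermore,
if $t\in Q_c$, then every such maximal sequence is empty or equal to $(c)$. Thus
\begin{equation}\label{PQ}
Q_c=P_c,
\end{equation}
and (i) follows.

For (ii), put $N=M^c\oplus\K G^c$, which is a $U_c$-comodule. By (a), multiplication is
an isomorphism of comodules from $N\otimes T$ onto $M^cT+A^+T$. By \eqref{PQ}, this right
ideal contains the part $Q_c^+$ of positive length. Let
$t=\sum n\otimes t'\in N\otimes T$ belong to $Q_c^+$. Apply to $\rho(t)$ the operator
\[
n\otimes t'\otimes u\longmapsto\sum\pm\,n_{(0)}\otimes t'\otimes S(n_{(1)})u,
\]
with the Koszul sign. The result is $\sum n\otimes\rho(t')$. Since the operator preserves
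$N\otimes T\otimes U_c$, we get $t\in N\otimes Q_c$. Therefore $Q_c^+=N\otimes Q_c$,
which means that $Q_c$ is the tensor algebra of $N$. In the same way,
$A^+T=\K G\otimes T$ gives $A^+=\K G\otimes A$. This completes the proof.

\medskip
We can now establish Theorem~\ref{main}. Here $M^c=\bigoplus_{c(i)=c}M_i$, so that $M^cT$
is the sum of the $M_w$ such that $w$ begins with the color $c$. Having chosen $G$, we
may therefore take for $G^c$ the elements of $G$ whose word does not begin with the color
$c$. Let $g(w)$ be the Hilbert series of $\K G\cap M_w$. As $A$ is free on $G$, we have,
for nonempty $w$,
\begin{equation}\label{E1}
\varphi(w)=\sum_{w=uv,\ u\neq\emptyset}g(u)\,\varphi(v).
\end{equation}
On the other hand, $A=\Inv Q_c$, and $Q_c$ is the tensor algebra of $M^c\oplus\K G^c$,
with trivial coaction on $G^c$. Hence, for each color $c$,
\begin{equation}\label{E2}
\varphi(w)=\sum\varphi(i_1\cdots i_k)\,g(u_1)\cdots g(u_l).
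\end{equation}
The sum runs over the factorizations of $w$ into letters $i_1,\ldots,i_k$ of color $c$
and nonempty words $u_1,\ldots,u_l$ not beginning with the color $c$, interleaved in any
way. These are the subordination relations of free probability \cite{Bi}, written word by
word.

Take for $c$ the color of the first letter of $w$. Then all the $u_j$ in \eqref{E2} are
shorter than $w$. By induction on the length, \eqref{E1} and \eqref{E2} thus determine
$\varphi$ and $g$ from the values of $\varphi$ on monochrome words. The same induction,
applied to the decomposition of $\Inv M_w$ behind \eqref{E2}, proves the spanning
statement.

It remains to check that the right-hand side $\varphi'(w)$ of \eqref{cum} satisfies the
same equations. Let $g'(w)$ be the part of that sum coming from the partitions in which
the first and last positions share a block. Cutting after the block of the first
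position gives \eqref{E1} for $(\varphi',g')$.

For \eqref{E2}, let $\pi\in\NC(w)$. Call a block \emph{exposed} if it has color $c$ and
all the blocks enclosing it have color $c$. The blocks of another color that are enclosed
only by blocks of color $c$ span disjoint intervals, and these intervals contain exactly
the positions outside the exposed blocks. They define the factors $u_j$, and the
restriction of $\pi$ to each of them is a term of $g'(u_j)$. The exposed blocks form a
noncrossing partition of the remaining positions. Conversely, any such data determine a
unique $\pi$. Summing over the exposed blocks gives \eqref{E2} for $(\varphi',g')$, and
so $\varphi=\varphi'$.

\medskip
For example, let $V$ and $W$ be the natural comodules of two copies of $\K[SL_2]$. The
invariants of $V^{\otimes n}$ are counted by noncrossing pairings in every characteristic
\cite{DP}. Hence, over any field, $\Inv(V\otimes W\otimes W\otimes V)^{\otimes n}$ has
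dimension $\frac1{2n+1}\binom{3n}{n}$, that of the Fuss--Catalan algebra of \cite{BJ}.

For a comodule $D$, let $A_D(z)=\sum_{n\ge0}\varphi_n(D)z^n$, where $\varphi_n(D)$ is the
Hilbert series of $\Inv D^{\otimes n}$. When $\varphi_1(D)=1$, there is a unique series
$H_D(t)=1+O(t)$ such that
\begin{equation}\label{lag}
A_D(z)=\frac1{1-y},\qquad y=zH_D(y).
\end{equation}
By Lagrange inversion, this amounts to
\begin{equation}\label{lag2}
\varphi_n(D)=\sum_{d=0}^{n-1}\frac{n-d}{n}\,[t^d]\,H_D(t)^n\qquad(n\ge1).
\end{equation}

\begin{corollary}\label{mult}
If $D_c$ is a comodule over $U_c$ with $\varphi_1(D_c)=1$ for each $c$, then
\[
H_{D_1\otimes\cdots\otimes D_r}=H_{D_1}\cdots H_{D_r}.
\]
\end{corollary}

Indeed, the $S$-transform of a moment sequence is defined by $S(v)=(1+v)z/v$, where
$v=A_D(z)-1$. By \eqref{lag}, it equals $1/H_D\big(v/(1+v)\big)$. Voiculescu's theorem
(\cite{Vo}; \cite[Lecture~18]{NS}) states that the $S$-transform of a product of free
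variables with nonzero first moments is the product of their $S$-transforms. For first
moments equal to $1$, this is a family of polynomial identities in the moments, so it
holds over our ring of series. Theorem~\ref{main} shows that it applies.

Additive convolution also has a counterpart. Define the cumulant series $\RR_D$ by
$A_D(z)=1+\RR_D(zA_D(z))$. Choose in each $U_c$-comodule $D_c$ a nonzero invariant of
degree $0$ and even parity. The \emph{wedge} $D_1\vee\cdots\vee D_r$ is the quotient of
$\bigoplus D_c$ in which these $r$ vectors are identified. It is in general a nonsplit
extension, which Theorem~\ref{main} does not cover.

\begin{theorem}\label{add}
One has $\RR_{D_1\vee\cdots\vee D_r}(v)=\RR_{D_1}(v)+\cdots+\RR_{D_r}(v)-(r-1)v$.
\end{theorem}

To prove this, apply Theorem~\ref{struct} to $M=D_1\vee\cdots\vee D_r$ and $M^c=D_c$.
Denote spaces and their Hilbert series by the same letter, with $z$ recording the length
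in $T$. By (i), $Q_c=A(1+Y_c)$ and
\[
T=A\Big(1-\sum_c\frac{Y_c}{1+Y_c}\Big)^{-1},
\]
so that
\begin{equation}\label{amalg}
1-z\sum_cD_c+(r-1)z=\frac1T=\sum_c\frac1{Q_c}-\frac{r-1}{A}.
\end{equation}
Let $\omega_c=(1-G^c)^{-1}$. By (ii), $1/Q_c=1/\omega_c-zD_c$ and
$A=\omega_cA_{D_c}(z\omega_c)$. The last equality gives $A/\omega_c=1+\RR_{D_c}(zA)$.
Substituting in \eqref{amalg}, we find
\[
A=1+\sum_c\RR_{D_c}(zA)-(r-1)zA,
\]
as required.

\section{Colored coinvariants and plane trees}\label{sec3}

Let $U$ be connected and cocommutative, with finite-dimensional homogeneous components.
Let $D_1,\ldots,D_N$ be graded subcoalgebras of $U$, with graded duals $R_1,\ldots,R_N$.
Denote by $\sigma_j$ the canonical element of the completion of $R_j\otimes D_j$. The
coaction on $D_1\otimes\cdots\otimes D_N$ is $(\id\otimes\mu)\Delta$, where $\mu$ is the
product map to $U$. Its transpose is $f\otimes b\mapsto f\,\mu^*(b)$. The $\mu^*(b)$ with
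$b(1)=0$ span the same space as the coefficients of $\sigma_1\cdots\sigma_N-1$.
Therefore
\begin{equation}\label{dual}
\Inv(D_1\otimes\cdots\otimes D_N)^*\simeq
R_1\otimes\cdots\otimes R_N\big/
\langle\text{coefficients of }\sigma_1\cdots\sigma_N-1\rangle .
\end{equation}

We use two kinds of colors.
\begin{itemize}
\item For a \emph{bosonic} color, $U_c=\K\langle S_1,S_2,\ldots\rangle$ is the Hopf
algebra of noncommutative symmetric functions, and $D_c$ is spanned by
$S_0=1,S_1,S_2,\ldots$ Then $R_c=\K[x]$ and $\sigma=\sum_kx^kS_k$.
\item For a \emph{fermionic} color, $D_c=U_c$ is the exterior algebra on one odd
primitive element $\eta$. Then $R_c$ is the exterior algebra on $\theta$, and
$\sigma=1+\theta\eta$.
\end{itemize}

Take $r$ bosonic and $s$ fermionic colors, in any order. Let $x_{i,c}$, for
$1\le i\le n$, be variables which are even or odd according to the kind of $c$, and order
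the pairs $(i,c)$ lexicographically. A \emph{colored composition} is a nonempty sequence
$\alpha=((k_1,c_1),\ldots,(k_l,c_l))$ with $k_j\ge1$, such that $k_j=1$ whenever $c_j$ is
fermionic, and no two consecutive parts have the same fermionic color. Colored
compositions index the basis of $U^+$ given by \eqref{red}. Up to sign, the corresponding
coefficient of the ordered product of the $\sigma$'s is
\begin{equation}\label{Malpha}
M_\alpha=\sum_{(i_1,c_1)<\cdots<(i_l,c_l)}x_{i_1,c_1}^{k_1}\cdots x_{i_l,c_l}^{k_l}.
\end{equation}
For $s=0$, these are Poirier's colored quasi-symmetric polynomials \cite{Po}. Let
$C_n^{r,s}$ be the quotient of the supercommutative polynomial ring in the $x_{i,c}$ by
the ideal generated by the $M_\alpha$. We record the degree in a bosonic color by $q_c$,
and in a fermionic color by $u_c$.

\begin{theorem}\label{super}
The multigraded Hilbert series of $C_n^{r,s}$ is
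\begin{equation}\label{hilb}
\sum_{d=0}^{n-1}\frac{n-d}{n}\,[t^d]
\left(\frac{\prod_{c\ {\rm fermionic}}(1+u_ct)}{\prod_{c\ {\rm bosonic}}(1-q_ct)}\right)^{\!n}.
\end{equation}
A basis is formed by the nonzero monomials which, for each $i\le n$, have degree less
than $i$ in the variables of index at most $i$.
\end{theorem}

For one bosonic color, the theorem of Aval, Bergeron and Bergeron \cite{ABB1} states that
the quotient of $\K[x_1,\ldots,x_n]$ by the quasi-symmetric polynomials without constant
term has Hilbert series
\[
\sum_{d=0}^{n-1}\frac{n-d}{n+d}\binom{n+d}{d}q^d
=\sum_{d=0}^{n-1}\frac{n-d}{n}\binom{n+d-1}{d}q^d .
\]
By \eqref{dual} and \eqref{lag2}, this says that $H_{D_c}=(1-qt)^{-1}$. For one fermionic
color, the only relation is $\theta_1+\cdots+\theta_n=0$. The Hilbert series is then
$(1+u)^{n-1}=\sum_d\frac{n-d}{n}\binom ndu^d$, so that $H_{D_c}=1+ut$. Since $C_n^{r,s}$
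is dual to $\Inv(D_1\otimes\cdots\otimes D_{r+s})^{\otimes n}$, Corollary~\ref{mult}
gives \eqref{hilb}.

In particular, $C_i^{r,s}$ vanishes in degree $i$. Setting the variables of index greater
than $i$ to zero sends the $M_\alpha$ for $n$ to the $M_\alpha$ for $i$. So a monomial of
degree $i$ in the variables of index at most $i$ is equal, in $C_n^{r,s}$, to a
combination of monomials each involving a larger index. Compare two monomials of the same
degree by their exponents, summed over colors, at the largest index where these sums
differ. Rewriting such a factor of a monomial strictly increases it, so the process
terminates. Hence the stated monomials span.

Finally, let $(d_1,\ldots,d_n)$ be nonnegative integers with sum $d<n$. By the cycle
lemma, exactly $n-d$ of the $n$ rotations of this sequence satisfy $d_1+\cdots+d_i<i$ for
all $i$. The stated monomials are therefore enumerated by \eqref{hilb}, and they form a
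basis.

\medskip
For $s=0$, we recover the Fuss--Catalan dimensions of \cite{Av,AB,NST}. For
$(r,s)=(0,2)$, formula \eqref{hilb} is the Hilbert series found by Kim and Rhoades for
the fermionic diagonal coinvariants \cite{KR}. The fermions of \cite{BCSZ} obey another
convention, in which $U_c=\K\langle\eta\rangle$ and $D_c=\K1\oplus\K\eta$.
Corollary~\ref{mult} applies to them as well, with the Hilbert series of \cite{BCSZ} as
input.

The case $r=s=1$ leads back to trialgebras. Write $x_1<\theta_1<x_2<\theta_2<\cdots$ for
the variables. Let $SR_n$ be the \emph{superspace coinvariant ring}, the quotient of the
algebra of polynomial differential forms on $\K^n$ by the $\mathfrak S_n$-invariant forms
without constant term. Its component of form degree $k$ has as dimension the number of
$k$-dimensional faces of the permutohedron of dimension $n-1$ \cite{RW}.

\begin{theorem}\label{schroder}
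The algebra $C_n^{1,1}$ is a bigraded quotient of $SR_n$. Its component of degree $k$ in
the $\theta_i$ has as dimension the number of $k$-dimensional faces of the associahedron
of dimension $n-1$. This is also the dimension of the part of $\TD$ of degree $n$ in the
generator and of degree $k$ in the middle product $\circ$.
\end{theorem}

For the first assertion, put $\phi_i=\theta_i+\cdots+\theta_n$ and
$\psi_i=\phi_i-\frac1n\sum_j\phi_j$. Among the polynomials \eqref{Malpha} are
\[
\sum_ix_i^k,\qquad\sum_j\theta_j,\qquad\sum_{i\le j}x_i^k\theta_j=\sum_ix_i^k\phi_i
\qquad(k\ge1).
\]
Hence $\sum_ix_i^k\psi_i=0$ in $C_n^{1,1}$ for all $k\ge0$. By Solomon's theorem
\cite{So}, the invariant forms are generated by the power sums and their differentials.
So $x_i\mapsto x_i$, $dx_i\mapsto\psi_i$ defines a morphism $SR_n\to C_n^{1,1}$. It is
surjective, because $\theta_j=\psi_j-\psi_{j+1}$ for $j<n$ and
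$\theta_n=-\sum_{j<n}\theta_j$ in $C_n^{1,1}$.

For the dimensions, let $F$ be the sum over $n\ge1$ of $z^n$ times the Hilbert series of
$C_n^{1,1}$ at $q=1$. By \eqref{lag}, $F=y/(1-y)$ with $y(1-y)=z(1+uy)$. Eliminating $y$
gives
\[
F=z(1+F)(1+F+uF),\qquad\text{or}\qquad
F=\sum_{j\ge2}z^{j-1}u^{j-2}(1+F)^j .
\]
This is the equation for plane trees whose internal vertices have at least two children,
a tree with $n+1$ leaves and $n-k$ internal vertices having weight $z^nu^k$. These trees
index the $k$-dimensional faces of the associahedron, and also a basis of the stated
component of $\TD$ \cite{LR,NT}. This proves the theorem.

\medskip
For instance, $C_3^{1,1}$ has the basis
\[
1,\ x_2,\ x_3,\ x_2x_3,\ x_3^2;\qquad
\theta_2,\ \theta_3,\ x_2\theta_3,\ x_3\theta_2,\ x_3\theta_3;\qquad
\theta_2\theta_3,
\]
matching the vertices, the edges and the interior of the pentagon. At the level of
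dimensions, the surjection $SR_n\to C_n^{1,1}$ is dual to the inclusion
$\TD\subset\NCQSym$, which \cite{NT} relates to the Tonks projection \cite{To}.

We end with the diagonal case. Consider the quotient of
$\K[x_1,\ldots,x_n,y_1,\ldots,y_n]$ by the diagonally quasi-symmetric polynomials of
\cite{ABB2} without constant term, together with the products $x_iy_i$. By \eqref{dual},
it is dual to $\Inv(D_1\vee D_2)^{\otimes n}$ for two bosonic colors. Theorem~\ref{add}
shows that its bigraded Hilbert series, for $n\ge0$, are the moments with cumulant series
$\RR_{q_1}(v)+\RR_{q_2}(v)-v$. Here $\RR_q=v+O(v^2)$ is the solution of
\[
\RR_q\,\big(1+(1-q)\RR_q\big)=v\,(1+\RR_q),
\]
obtained from \eqref{lag} with $H=(1-qt)^{-1}$. Without the relations $x_iy_i=0$, the
Hopf algebra and the comodule no longer split by colors, and the method does not apply.

\end{document}
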